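\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Limits on Exact Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that a quantum code which encodes at least one qubit into $n$
qubits has distance at most $0.303\,n$ once $n$ is large. The code may be
degenerate and need not be a stabilizer code. This lowers the limit
$0.379\,n$ set by the quantum Hamming bound and the limit $0.317\,n$ due to
Rains. We also prove that the usual linear programming bound, which omits
the shadow inequalities, cannot reach below $(1-\ln2)\,n\approx0.307\,n$.
\end{abstract}

Consider a sender who encodes $l\ge1$ qubits into a block of $n$ qubits,
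and a receiver who must recover them exactly whenever at most $t$ qubits of
the block have been disturbed. How large can $t$ be? The answer is usually
stated in terms of the distance $d$ of the code, with $t$ errors being
correctable when $d\ge2t+1$. For long blocks the quantum Gilbert-Varshamov
bound of Ekert and Macchiavello~\cite{EM} provides codes with $d/n$ close to
$0.189$, and their quantum Hamming bound excludes $d/n>0.379$.
Rains~\cite{Rains03} lowered the second number to $(3-\sqrt3)/4\approx0.317$.
In this paper we prove that there is an $n_0$ such that every code with
$n\ge n_0$ satisfies
\beq
d\le0.303\,n,\qquad\mbox{and hence}\qquad t<0.1515\,n.
\label{main}
\eeq

We first fix the notation. A code is a subspace of dimension $K\ge2$ of the
state space of $n$ qubits, and $P$ is the projector on it. An error $E$ is a
tensor product of $n$ operators taken from
$\{1,\sigma_x,\sigma_y,\sigma_z\}$, and its weight $\wt E$ is the number of
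factors different from $1$. The code has distance at least $d$ if $PEP$ is a
multiple of $P$ whenever $\wt E<d$~\cite{KL}. The orthogonality condition
of~\cite{EM} is the special case in which these multiples vanish for
$E\ne1$. We do not assume it.

Let $\rho=P/K$, and let
$\tilde\rho=\sigma_y^{\otimes n}\rho^{T}\sigma_y^{\otimes n}$ be the
spin-flipped state. We use the two weight distributions of Shor and
Laflamme~\cite{SL} and the shadow distribution of Rains~\cite{Rains99},
\beq
W_{0j}=\sum_{\wt E=j}(\tr\rho E)^2,\quad
W_{1j}=\sum_{\wt E=j}\tr(\rho E\rho E),\quad
W_{2j}=\sum_{\wt E=j}\tr(\rho E\tilde\rho E).
\eeq
They are non-negative, since $\rho$ and $\tilde\rho$ are positive operators.
Also $W_{00}=1$, and the definition of distance gives
\beq
W_{1j}=W_{0j}/K\qquad\mbox{for } j<d.
\label{dist}
\eeq
Put $W_i(x,y)=\sum_jW_{ij}x^{n-j}y^j$ and expand $\rho$ in the error basis.
On one qubit the map $\sigma\mapsto x\sigma+y\sum_{E\ne1}E\sigma E$
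multiplies $1$ by $x+3y$ and each Pauli matrix by $x-y$, while the spin flip
reverses the sign of each Pauli matrix. It follows that
\beq
W_0(x,y)=W_1\Big(\frac{x+3y}2,\frac{x-y}2\Big)
        =W_2\Big(\frac{x-3y}2,\frac{x+y}2\Big).
\label{mw}
\eeq
Thus a single polynomial has non-negative coefficients in three systems of
coordinates, which we call frames. Setting $x=1$, we regard the frames as
three coordinates on the Riemann sphere,
\beq
z_0=y,\qquad z_1=M(y)=\frac{1-y}{1+3y},\qquad z_2=\frac{1+y}{1-3y},
\eeq
with origins at $y=0,1,-1$. Note that $M(M(y))=y$. Both substitutions in
Eq.~(\ref{mw}) preserve $x^2+3y^2$. The first preserves $y(x^2-y^2)$ and the
second changes its sign. We will also need the identity
\beq
\frac{dy}{y(1-y)}=\frac{dz_0}{z_0(1-z_0)}=-\frac{dz_1}{z_1(1-z_1)}
=-\frac{2\,dz_2}{1-z_2^2}.
\label{form}
\eeq

The mechanism of the proof is already visible for three qubits. Take $n=3$
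and consider the function $W_0(1,y)/[y(1-y^2)]$. In frame $i$ it equals
$\pm W_i(1,z_i)/[z_i(1-z_i^2)]$, with the minus sign for $i=2$. Multiply it
by the form (\ref{form}). The only poles are the three origins, and the
residues must add up to zero, so
\beq
(W_{00}+W_{01})-(W_{10}+W_{11})+2W_{20}=0.
\eeq
If $d\ge2$, Eq.~(\ref{dist}) turns the left side into
$(1-1/K)(W_{00}+W_{01})+2W_{20}$, which is positive. We recover the known
fact that no three-qubit code detects one error.

For long blocks we use the same three residues with a different multiplier.
We will choose the multiplier, find good integration contours for it, show
that the large weights contribute a negligible amount, and show that the
small weights contribute a positive amount. Appending qubits in a fixed
state does not reduce the distance. It is therefore enough to prove
$d\le\delta n$ for large multiples $n$ of $6$, with some constant
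$\delta<0.303$. Below, $c$ and $C$ denote positive constants which do not
depend on $n$, on the weight $j$, or on the code.

The multiplier is
\begin{gather}
G(z)=[z(1-z^2)]^{-n/3}\exp\big[-n(c_1u-c_2u^2)\big],\qquad
u=\frac{(1+3z^2)^3}{z^2(1-z^2)^2}-11,\label{G}\\
c_1=2\times10^{-4},\qquad c_2=2.8\times10^{-7}.\nonumber
\end{gather}
It is even in $z$ and positive for real $z\ne0,\pm1$. By the invariance
noted above, the function $F=W_0(1,y)G(y)$ is analytic on the sphere except
at the three origins, and has the same form in each frame,
\beq
F=\sum_{j=0}^nW_{ij}\,z_i^{\,j}\,G(z_i),\qquad i=0,1,2.
\label{F}
\eeq
Write $|G(z)|=e^{-n\Phi(z)}$. The invariance also gives
\beq
\Phi(M(r))=\Phi(r)-\ln\frac{1+3r}2,\qquad 0<r<1.
\label{inv}
\eeq
For $0<|z|<1$ we have $u=z^{-2}+\sum_{k\ge1}(64k-16)z^{2k}$, and squaring
this series gives $u^2=z^{-4}+96+\sum_{k\ge1}m_kz^{2k}$ with
$m_k=\frac{2048}3k^3-1024k^2+\frac{2176}3k-160$. Hence
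\begin{gather}
\Phi(z)=\tfrac13\ln|z|-96c_2+
\Re\Big[c_1z^{-2}-c_2z^{-4}-\sum_{k\ge1}a_kz^{2k}\Big],\label{Phi}\\
a_k=\frac1{3k}-c_1(64k-16)+c_2m_k.\nonumber
\end{gather}
All the $a_k$ are positive. The first eight are, after rounding,
\[
0.323796,\quad0.145010,\quad0.079,\quad0.044,\quad0.024,\quad0.014,\quad
0.014,\quad0.024.
\]
For $k\ge9$ we have $m_k\ge568k^3$, so $c_2m_k>64c_1k$ and $a_k>1/(3k)$.
Moreover $m_k\le683k^3$, which gives $a_k\le2^{k-6}$ for $k\ge3$.

For $0<r<1$ we abbreviate $b=c_1r^{-2}$, $\beta=c_2r^{-4}$ and
$\alpha_k=a_kr^{2k}$, and define the slope
\beq
\xi(r)=r\Phi'(r)=\tfrac13-2b+4\beta-2\sum_{k\ge1}k\alpha_k.
\eeq
We fix $r_*$ by $r_*^{-2}=47.7$ and put $\delta=\xi(r_*)$. At this radius
\beq
b=0.00954,\quad\beta=0.00063708,\quad\alpha_1=0.00678818,\quad
\alpha_2=0.00006373
\label{num}
\eeq
to eight decimal places, and $0<2\sum_{k\ge3}k\alpha_k<10^{-5}$. Therefore
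\beq
\frac{3r_*}{1+3r_*}<0.30284<0.30295<\delta<0.30298.
\label{delta}
\eeq

Next we choose the contours. For $r_*\le r<1$ let $\Gamma(r)$ be the curve
$z^{-2}=r^{-2}w$, where $w$ runs over the circle
\beq
w=e^{i\varphi}\quad\mbox{if } r^{-2}\le40,\qquad
w=\tfrac16(1+5e^{i\varphi})\quad\mbox{if } r^{-2}>40.
\eeq
This is a simple closed curve around $0$ inside the unit disc, and we orient
it anticlockwise. It is symmetric under $z\to-z$ and meets the real axis
only at $\pm r$, at right angles. We claim that on $\Gamma(r)$
\beq
D(z):=\Phi(z)-\Phi(r)-\xi(r)\ln\frac{|z|}r\;\ge\;
0.12\,\ln^2\frac{|z|}r+c\,(1-\cos\varphi).
\label{key}
\eeq
To check this put $s=-\ln|w|=2\ln(|z|/r)$. Eq.~(\ref{Phi}) gives
\beq
D=b(\Re w-1+s)-\beta(\Re w^2-1+2s)+\sum_{k\ge1}\alpha_k(1-\Re w^{-k}+ks).
\label{D}
\eeq
If $r^{-2}\le40$ then $s=0$ and $D\ge(\alpha_1-b)(1-\cos\varphi)$. Here
$\alpha_1-b\ge a_1/40-40c_1>9\times10^{-5}$, which proves the claim in this
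case.

If $40<r^{-2}\le47.7$, put $h=\frac5{18}(1-\cos\varphi)$, so that
$0\le h\le\frac59$. Then $|w|^2=1-h$, $s=\sum_{k\ge1}h^k/(2k)$, and
\begin{gather*}
\Re w=1-3h,\qquad\Re w^2=1-11h+18h^2,\\
\Re w^{-1}=1-\frac{2h}{1-h},\qquad
\Re w^{-2}=1+\sum_{k\ge1}(8k-17)h^k.
\end{gather*}
The term with index $k\ge3$ in Eq.~(\ref{D}) is at least
$-\alpha_k(e^{ks}-1-ks)$. The bracket is a power series in $h$ with
non-negative coefficients, beginning with $h^2$. Comparison with its value
at $h=\frac59$ shows that it is at most $\frac{81}{25}(\frac32)^kh^2$. Since
$\alpha_k\le2^{k-6}40^{-k}$, these terms together are at least
$-3\times10^{-5}h^2$. In the other terms we use
\[
s\ge\frac h2+\frac{h^2}4+\frac{h^3}6,\qquad
\sum_{k\ge3}(8k-17)h^k\le\frac{17h^3}{1-h},\qquad
4s^2\le h^2+\frac{h^3}{1-h}.
\]
Throughout the present range
\beq
0.008\le b\le0.0096,\quad0.00044\le\beta\le0.00064,\quad
\alpha_1\ge0.00678,\quad\alpha_2\le0.000091.
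\label{range}
\eeq
Thus the total coefficient of $s$ in the terms considered,
$b-2\beta+\alpha_1+2\alpha_2$, is positive, and so is
$2\alpha_1-17\alpha_2-0.0075$. We obtain
$D-0.03s^2\ge e_1h+e_2h^2+e_3h^3$, where
\begin{align*}
e_1&=2.5(\alpha_1-b)+10(\beta+\alpha_2),\\
e_2&=0.25b-18.5\beta+2.25\alpha_1+1.5\alpha_2-0.00753,\\
e_3&=\tfrac16(b-2\beta+\alpha_1)+2\alpha_1-17\alpha_2-0.0075.
\end{align*}
By (\ref{range}) we have $e_3\ge0.0067$. Also $20\beta<2.5b$ and
$0.25b<37\beta$, so $e_1$ and $e_2$ decrease as $r^{-2}$ grows. Their values
at $r_*$, found from (\ref{num}), give $e_1\ge0.00012$ and $e_2\ge-0.0016$.
Consequently
\[
e_1+e_2h+e_3h^2\ge0.00012-\frac{0.0016^2}{4\times0.0067}>2\times10^{-5},
\]
and (\ref{key}) is proved. No further numerical estimates of $\Phi$ will be
needed.

Near $z=r$ we have
$D=\frac12r\xi'(r)\Re\ln^2(z/r)+O(|\varphi|^3)$, and $\ln(z/r)$ is imaginary
to first order in $\varphi$. Hence (\ref{key}) implies $\xi'(r)<0$. As $r$
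goes from $r_*$ to $1$, the slope therefore falls strictly from $\delta$ to
$-\infty$. Let $R$ be its zero, which is the point where $\Phi$ is largest
on $[r_*,1)$. Differentiating Eq.~(\ref{inv}) gives
\beq
\xi(r)-\frac{3r}{1+3r}=rM'(r)\,\Phi'(M(r)),\qquad M'(r)<0.
\eeq
At the fixed point $r=\frac13$ this yields $\xi(\frac13)=\frac14$, so
$R>\frac13$. At $r=r_*$ the left side is positive by (\ref{delta}), so
$R<M(r_*)$. The point $r_\circ=M(R)$ thus satisfies
$r_*<r_\circ<\frac13$. Define
\beq
\Psi(r)=\Phi(R)+\ln\frac{1+3r}2.
\eeq
By Eq.~(\ref{inv}), $\Phi\le\Psi$ on $[r_*,M(r_*)]$, and the two functions
touch at $r_\circ$.

We can now separate the small weights from the large ones. For
$j\le\delta n$ define $r_j\in[r_*,R]$ by $\xi(r_j)=j/n$, and put
$\lambda_j=r_j^{\,j}G(r_j)$. For $j>\delta n$ put $r_j=r_*$. Write
$\Gamma_j=\Gamma(r_j)$. All these contours lie in $|z|\le R$, and
(\ref{key}) says that
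\beq
|z^jG(z)|\le\lambda_j\,e^{-cn(1-\cos\varphi)}\qquad
\mbox{on }\Gamma_j,\quad j\le\delta n.
\label{peak}
\eeq
With $W_i^>(r)=\sum_{j>\delta n}W_{ij}r^j$, the sizes of the two parts are
measured by
\beq
\Lambda=\sum_{i=0}^2\sum_{j\le\delta n}W_{ij}\lambda_j>0,\qquad
T=\sum_{i=0}^2\max_{z\in\Gamma(r_*)}W_i^>(|z|)\,|G(z)|.
\eeq

Our next claim is that $T$ is exponentially smaller than $\Lambda$. Fix a
frame $i$ and a radius $r\in[r_\circ,\frac13]$. By increasing $r$ by at most
$1/n$ we can arrange that both $r$ and $M(r)$ differ from every $r_j$ by at
least $c/n^2$. Apply the residue theorem to $F\Omega$, where
\[
\Omega=\frac{dz_i}{z_i-r}-\frac{dz_i}{z_i}.
\]
Let $\zeta_k$ be the coordinate of the pole $z_i=r$ in frame $k$. The two
coordinates with $k\ne i$ are real, with moduli $M(r)$ and
$(1+r)/|1-3r|>1$. The pole therefore stays at a distance of at least $c/n^2$
from every contour, and $|\Omega|\le Cn^2|dz_k|$ on the contours in each
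frame. Expand $F$ at the origin of frame $k$ by Eq.~(\ref{F}), and compute
the residue of the $j$th term along $\Gamma_j$. This contour also encloses
the pole exactly when $r_j>|\zeta_k|$. We obtain
\begin{multline}
\sum_{j:\,r_j<r}W_{ij}r^jG(r)
=\sum_{k\ne i}\;\sum_{j:\,r_j>|\zeta_k|}W_{kj}\zeta_k^{\,j}G(\zeta_k)\\
-\sum_{k,j}\frac{W_{kj}}{2\pi i}\oint_{\Gamma_j}z_k^{\,j}G(z_k)\,\Omega.
\label{pole}
\end{multline}
All terms on the left are non-negative, so the left side is at least
$W_i^>(r)G(r)$. The integrals contribute at most $Cn^2(\Lambda+T)$. In the
first sum on the right only $|\zeta_k|=M(r)$ and $j\le\delta n$ occur, and
there
\[
|\zeta_k^{\,j}G(\zeta_k)|\le r_j^{\,j}e^{-n\Phi(M(r))}
\le\lambda_je^{n[\Phi(R)-\Phi(M(r))]}=\lambda_je^{n[\Psi(r)-\Phi(r)]}.
\]
Dividing by $G(r)$ and using $\Phi\le\Psi$ we find
\beq
W_i^>(r)\le Cn^2(\Lambda+T)\,e^{n\Psi(r)},\qquad r_\circ\le r\le\tfrac13.
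\label{high}
\eeq
The small shift of $r$ affects only the constant, because $W_i^>$ is
increasing and $\Psi'$ is bounded.

Now let $z\in\Gamma(r_*)$, so that
$r_*\le|z|\le\sqrt{3/2}\,r_*<\frac29$. Put $\sigma=\ln(|z|/r_*)$ and
$\sigma_\circ=\ln(r_\circ/r_*)>0$. Since $\xi<\delta$ beyond $r_*$, the
constant
\[
\gamma=\Phi(r_*)+\delta\sigma_\circ-\Phi(r_\circ)
\]
is positive. If $|z|\le r_\circ$, then
$W_i^>(|z|)\le e^{n\delta(\sigma-\sigma_\circ)}W_i^>(r_\circ)$, and by
(\ref{key})
\[
\Psi(r_\circ)+\delta(\sigma-\sigma_\circ)=\Phi(r_*)+\delta\sigma-\gamma
\le\Phi(z)-\gamma.
\]
If $|z|>r_\circ$, regard $\Psi$ as a function of $\ln r$. Its slope at
$r_\circ$ is $\xi(r_\circ)<\delta$, and its second derivative
$3r/(1+3r)^2$ is at most $0.24$ for $r\le\frac29$. Hence, again by
(\ref{key}),
\[
\Psi(|z|)\le\Phi(r_*)+\delta\sigma-\gamma+0.12(\sigma-\sigma_\circ)^2
\le\Phi(z)-\gamma.
\]
In both cases (\ref{high}) gives
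$W_i^>(|z|)|G(z)|\le Cn^2e^{-\gamma n}(\Lambda+T)$. We take the maximum over
$z$, sum over $i$, and move the term containing $T$ to the left. For large
$n$ this yields
\beq
T\le Cn^2e^{-\gamma n}\Lambda.
\label{tail}
\eeq

It remains to treat the small weights. Let $p$ be a real polynomial
independent of $n$, and apply the residue theorem to $F$ times the form
$p(1/y)\,dy/[y(1-y)]$. By Eq.~(\ref{form}) this form equals
$q_i(z_i)\,dz_i/z_i$ in frame $i$, where
\beq
q_0(z)=\frac p{1-z},\qquad q_1(z)=-\frac p{1-z},\qquad
q_2(z)=-\frac{2z\,p}{1-z^2},
\eeq
and $p$ is evaluated at the corresponding value of $1/y$. The only poles are
the three origins, so
\beq
\sum_{i,j}W_{ij}I_{ij}=0,\qquad
I_{ij}=\frac1{2\pi i}\oint_{\Gamma_j}z^jG(z)q_i(z)\frac{dz}z.
\label{sum}
\eeq
The terms with $j>\delta n$ contribute at most $CT$. For $j\le\delta n$,
(\ref{peak}) confines the integral to the two arcs $|\varphi|\le n^{-2/5}$
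through $\pm r_j$, with an error at most $C\lambda_je^{-cn^{1/5}}$. On the
arc through $r_j$ write $z=r_je^{i\theta}$, where $\theta$ is real up to
$O(\varphi^2)$. There
\[
z^jG(z)=\lambda_j\exp\big[-\tfrac12nr_j|\xi'(r_j)|\theta^2+O(n^{-1/5})\big].
\]
The other arc is the image of this one under $z\to-z$. Gaussian integration
gives, uniformly in $0\le j\le\delta n$,
\beq
I_{ij}=\frac{\lambda_j}{\sqrt{2\pi nr_j|\xi'(r_j)|}}
\big[q_i(r_j)+(-1)^jq_i(-r_j)+o(1)\big].
\label{laplace}
\eeq

We choose $p$ as follows. As $r$ runs over $[r_*,R]$, the points $z_0=r$ and
$z_1=r$ have $1/y$ in a compact subset of $(1,\infty)$. The points $z_0=-r$
and $z_2=r$ have $1/y$ in a compact subset of $(-\infty,-1)$, and the points
$z_1=-r$ and $z_2=-r$ have $1/y$ in a compact subset of $(-1,1)$. By the
Weierstrass theorem there is a $p$ which is as close as we wish to $1$,
$-\frac14$ and $0$ on these three sets. For large $n$ the brackets in
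Eq.~(\ref{laplace}) are then as close as we wish to
\[
Q_0=\frac1{1-r_j}-\frac{(-1)^j}{4(1+r_j)},\qquad Q_1=-\frac1{1-r_j},\qquad
Q_2=\frac{r_j}{2(1-r_j^2)}.
\]
Since $K\ge2$, we have $Q_0+Q_1/K\ge\frac14$, and clearly $Q_2\ge r_*/2$.

Suppose that $d>\delta n$. Then Eq.~(\ref{dist}) holds for all
$j\le\delta n$, and these weights contribute to Eq.~(\ref{sum}) the amount
\[
\sum_{j\le\delta n}\big[W_{0j}(I_{0j}+I_{1j}/K)+W_{2j}I_{2j}\big]
\ge\frac c{\sqrt n}\sum_{j\le\delta n}(W_{0j}+W_{2j})\lambda_j
\ge\frac{c\,\Lambda}{2\sqrt n}.
\]
By (\ref{tail}) the remaining terms are too small to cancel it when $n$ is
large. This contradiction shows that $d\le\delta n$, and completes the proof
of (\ref{main}).

The bound also limits multipartite entanglement. If all $k$-qubit marginals
of a pure state of $n+1$ qubits are maximally mixed, then the reduced state
of $n$ of the qubits is $P/2$ for a code of distance at least $k$. Hence
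$k\le0.303\,n$ for large $n$. Applied to stabilizer states, this shows that
the relative distance of long additive self-dual codes over
$GF(4)$~\cite{CRSS} is asymptotically at most $0.303$.

We now compare (\ref{main}) with the linear programming bounds which use
only the first two frames. For a real polynomial $f(z)=\sum_{j\le n}f_jz^j$
put $\hat f(z)=[(1+3z)/2]^nf(M(z))$. Suppose that $f_j\le0$ for $j\ge d$,
and that all $\hat f_j$ are non-negative, and positive for $j<d$. The bound
of Ashikhmin and Litsyn~\cite{AL} is then
\beq
K\le\max_{j<d}f_j/\hat f_j,
\label{LP}
\eeq
and Delsarte's bound for classical quaternary codes is $2^nf_0/\hat f_0$.
The search for good polynomials has recently been taken further by Zhang and
Chen~\cite{ZC}. We will prove that, for each $\delta_1<1-\ln2=0.3068\ldots$,
every such $f$ with $d\le\delta_1n$ and $n$ large satisfies
\beq
f_0/\hat f_0\ge e^{cn}.
\label{barrier}
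\eeq
Thus, whatever polynomial is used, (\ref{LP}) leaves room for codes of
positive rate in the range $0.303<d/n<1-\ln2$, where (\ref{main}) shows that
there are no codes at all.

Let $\|f\|=\sum_j|f_j|$ and $N=\max(\|f\|,\|\hat f\|)$. The map
$X+iY=(1-z)/(1+z)$ takes the unit disc to the half-plane $X>0$. On $X=0$ we
have $|f|\le N$. On $X=1$ we have $|1+3z|=|1-z|$, and therefore
\beq
|f(z)|\le N\Big|\frac{1-z}2\Big|^n
=N\Big(\frac{1+Y^2}{4+Y^2}\Big)^{n/2}.
\label{edge}
\eeq
The region $X\ge1$ is the disc $|z+\frac12|\le\frac12$. By the maximum
principle the inequality in (\ref{edge}) holds throughout it, and there
$|(1-z)/2|^2\le1-\frac12(1-|z|^2)$. On the strip $0\le X\le1$ consider the
bounded harmonic function
\beq
U=2\int_0^\infty g(\nu)\,\frac{\sinh\nu X}\nu\,\cos\nu Y\,d\nu,\qquad
g(\nu)=\frac{e^{-2\nu}}{1+e^{-\nu}}.
\eeq
It equals $0$ on $X=0$ and $\frac12\ln[(4+Y^2)/(1+Y^2)]$ on $X=1$, so the
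maximum principle gives $|f|\le Ne^{-nU}$ in the strip. We compare $U$ with
$\frac12(1-|z|^2)=2X/[(1+X)^2+Y^2]$. As $|Y|\to\infty$, two integrations by
parts show that their ratio tends to $-g'(0)=\frac34$, uniformly in $X$. As
$X\to0$ with $Y$ bounded, the ratio tends to
\[
(1+Y^2)\int_0^\infty g\cos\nu Y\,d\nu
=\frac34-\int_0^\infty(g''-g)\cos\nu Y\,d\nu.
\]
Here $g''-g=L^2(3-2L)>0$ with $L=1/(1+e^\nu)$. The limit is therefore
smallest at $Y=0$, where it equals $\int_0^\infty g\,d\nu=1-\ln2$.

Combining the two regions, for any $\delta_2$ between $\delta_1$ and
$1-\ln2$ we can fix an $r<1$ such that $|f|\le Nr^{\delta_2n}$ on $|z|=r$.
Cauchy's estimate gives $\sum_{j<d}|f_j|\le nr^{(\delta_2-\delta_1)n}N$. Now
$f(1)=2^n\hat f_0>0$ and the remaining coefficients are non-positive, so
$\|f\|\le2\sum_{j<d}|f_j|\le e^{-cn}N$. This forces
$N=\|\hat f\|=\hat f(1)=2^nf_0$. Hence
$2^n\hat f_0\le\|f\|\le e^{-cn}2^nf_0$, which is (\ref{barrier}).

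The closest earlier work is that of Rains~\cite{Rains03}, who refined the
method of Mallows, Odlyzko and Sloane~\cite{MOS}. The use of invariants to
produce linear relations between weights, and the estimation of their
coefficients at saddle points, come from these papers. Setting $c_1=c_2=0$
in Eq.~(\ref{G}) and using circular contours reproduces Rains' constant
$(3-\sqrt3)/4$. He found that combining any fixed number of the relations
does not lower it. The new ingredients here are the exponential factor in
$G$, which involves a number of relations growing with $n$, the deformed
contours, and the estimate (\ref{tail}), which removes the need to control
signs at large weights. Modifying a standard test function by a symmetric
exponential factor is also the idea behind the recent improvement of the
sphere packing bound~\cite{OpenAI}. The inequality (\ref{barrier}) is a
quaternary counterpart of one half of Salmon's theorem on binary codes of
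rate one half~\cite{Salmon}. The quantum Hamming bound itself has recently
been extended to degenerate codes~\cite{ZCH}, and the Gilbert-Varshamov
bound has been improved by a factor of order $n$~\cite{YZ}. Neither result
changes the limiting values of $d/n$ quoted at the beginning.

Finally, our bound is asymptotic and concerns exact correction. We have not
estimated $n_0$, and we obtain no new limit on the rate $l/n$ when $d/n$ is
below $\delta$. We also do not claim that $0.303$ is optimal, since
higher powers of $u$ in Eq.~(\ref{G}) may lower it a little. The largest
relative distance that long quantum codes can reach is now known to lie
between $0.189$ and $0.303$.

\end{document}
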